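\documentclass[11pt, notitlepage]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\e}{\varepsilon}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{prop}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{A short proof of the decay of Morrey extremals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Hynd, Larson and Lindgren proved that extremals of Morrey's inequality in
$\R^n$, $p>n\geq 2$, decay like $|x|^{-\beta}$ for every $\beta$ below an
explicit number $\beta_p$. We derive their theorem from Harnack's inequality
and the second derivative test for one explicit function. The same argument
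reaches the endpoint $\beta=\beta_p$, gives the constant $1$, and yields a
larger exponent when $n\geq 3$.
\end{abstract}

\noindent Keywords: Morrey's inequality, Decay at infinity, $p$-harmonic
functions, Maximum principle

\noindent\textit{2020 Mathematics Subject Classification: 35B40, 35B50, 35J92}

\section{Introduction}
Let $p>n$. By Morrey's inequality, a function with gradient in $L^p(\R^n)$ has
a continuous representative $u$ with
\begin{equation}\label{eq:morrey}
\sup_{x\neq y}\frac{|u(x)-u(y)|}{|x-y|^{1-\frac np}}
\leq C(p,n)\|\nabla u\|_{L^p(\R^n)}.
\end{equation}
Take $C(p,n)$ to be the best constant, and call a nonconstant $u$ an extremal
if it gives equality. Hynd and Seuffert \cite{HS} showed that extremals exist,
and that the symmetries of \eqref{eq:morrey} bring each of them to a form in
which
\begin{enumerate}
\item[(1)] $-\Delta_p u=c(\delta_{e_n}-\delta_{-e_n})$ in $\R^n$ for some $c>0$,
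\item[(2)] $|u|\leq 1$ and $u(\pm e_n)=\pm1$,
\item[(3)] $u$ is odd in $x_n$,
\item[(4)] $u(x)>0$ when $x_n>0$.
\end{enumerate}
As usual, $\Delta_pu=\nabla\cdot(|\nabla u|^{p-2}\nabla u)$. All that we use
from (1) is that $u$ is $p$-harmonic away from $\pm e_n$.

For $p>n\geq2$, set
$$
\beta_{p,n}:=-\frac13+\frac{2(n-1)}{3(p-1)}
+\sqrt{\left(-\frac13+\frac{2(n-1)}{3(p-1)}\right)^2+\frac13},
\qquad \beta_p:=\beta_{p,2}.
$$
Since $t\mapsto t+\sqrt{t^2+1/3}$ is strictly increasing, $\beta_{p,n}>\beta_p$
for $n\geq3$. The main result of Hynd, Larson and Lindgren
\cite[Theorem 1.1]{HLL} is that $|u(x)|\leq C(\beta,p,n)|x|^{-\beta}$ for
$|x|\geq1$ and every $\beta<\beta_p$. The purpose of this note is to give a
simpler proof. It delivers the result in the following stronger form.

\begin{Theorem}\label{thm:main}
Let $p>n\geq2$ and let $u$ be an extremal normalized by (1)--(4). Then
$$
|u(x)|\leq|x|^{-\beta_{p,n}}\qquad\text{for all }x\neq0.
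$$
In particular, $|u(x)|\leq|x|^{-\beta}$ whenever $|x|\geq1$ and
$\beta\leq\beta_p$.
\end{Theorem}

The gradient bound of \cite[Corollary 1.2]{HLL} improves in the same way.

\begin{Corollary}\label{cor:grad}
For $u$ as in Theorem \ref{thm:main} and $|x|\geq2$, we have
$|\nabla u(x)|\leq C(p,n)|x|^{-\beta_{p,n}-1}$.
\end{Corollary}

\begin{Remark}
The constant $1$ in Theorem \ref{thm:main} is attained at $x=\pm e_n$. We do
not claim that the exponent is optimal for $n\geq3$.
\end{Remark}

\subsection{Known results}
That $u$ has a limit at infinity follows from work of Serrin \cite{Ser65}, and
Hynd and Seuffert \cite{HS2} obtained a power rate with an unspecified
exponent. The proof in \cite{HLL} combines a dyadic iteration with a blow-down
argument. The limit function is ruled out by Aronsson's singular solutions
\cite{Aro86} in sectors wider than a half-plane, the theorem of Kichenassamy
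and V\'eron \cite{KV86} on isolated singularities, and a Liouville theorem.
None of these steps is needed below.

Singular homogeneous solutions and supersolutions in a half-space are also the
standard barriers for $p$-harmonic measure; see \cite{PSSW,LV,DS,LMTW}. Our
argument is a relative of that method, but no barrier has to be constructed and
no differential equation has to be solved. We instead bound the support
functions of the superlevel sets of $u$ by multiples of a power $h$ of
$(1+\omega_n)/2$, where $\omega\in\Sph$. The choice of $h$ comes from
Aronsson's half-plane solution, whose superlevel sets have support functions of
this form. Support functions of level sets, and maximum principles with
auxiliary variables, are familiar from the study of convexity of solutions; see
\cite{Lew77,Kor83,LS07}.

\subsection{Plan of the paper}
Section \ref{sec:prel} lists the standard facts that we quote. Section
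\ref{sec:zero} shows that $u$ tends to zero, and Section \ref{sec:main} turns
this into the stated rate.

\section{Preliminaries}\label{sec:prel}
From now on $p>n\geq2$ and $u$ is as in Theorem \ref{thm:main}. The number
$\beta_{p,n}$ is the only positive root of the quadratic
\begin{equation}\label{eq:P}
P(\beta):=(\beta+1)(3\beta-1)-4\beta\,\frac{n-1}{p-1}.
\end{equation}
As $P(1/3)<0<P(1)$, we have $1/3<\beta_{p,n}<1$, and $P<0$ on
$(1/3,\beta_{p,n})$.

We use two classical properties of a $p$-harmonic function $w$ in a ball
$B_{2r}(z)$. The constants depend only on $p$ and $n$.

\medskip
\noindent\emph{Harnack's inequality} \cite{Ser64}. If $w\geq0$, then
$\sup_{B_r(z)}w\leq C\inf_{B_r(z)}w$.

\medskip
\noindent\emph{Interior regularity} \cite{Ura68,Lew83,Lew77}. The function $w$
is $C^1$, and $|\nabla w(z)|\leq Cr^{-1}\sup_{B_{2r}(z)}|w|$. Where
$\nabla w\neq0$, it is smooth and satisfies
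\begin{equation}\label{eq:nondiv}
\Delta w+(p-2)\,D^2w\,\nu\cdot\nu=0,\qquad \nu=\nabla w/|\nabla w|.
\end{equation}

\section{Extremals vanish at infinity}\label{sec:zero}
The next statement is known \cite{Ser65,HS2}. We include the usual Harnack
argument, which is short in this setting.

\begin{Lemma}\label{lem:zero}
$u(x)\to0$ as $|x|\to\infty$.
\end{Lemma}

\begin{proof}
Let $L=\limsup_{|x|\to\infty}u(x)\in[0,1]$ and let $\delta>0$. The function
$L+\delta-u$ is positive and $p$-harmonic outside some ball. Since $n\geq2$,
each $x\neq0$ is joined to a point $z$ with $z_n=0$, where $u(z)=0$, by an arc
of length at most $\pi|x|$ on the sphere $\partial B_{|x|}(0)$. For large
$|x|$, Harnack's inequality in a bounded number of balls of radius $|x|/4$
along this arc gives
$$
L+\delta\leq C\,(L+\delta-u(x)),\qquad C=C(p,n).
$$
Taking the lower limit as $|x|\to\infty$, we get $L+\delta\leq C\delta$. Since
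$\delta$ is arbitrary, $L=0$. By (3), the lower limit of $u$ is $0$ as well.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}
Fix $\beta\in(1/3,\beta_{p,n})$ and put
$$
q=\frac{\beta+1}{2\beta}\in(1,2),\qquad
h(\omega)=\Bigl(\frac{1+\omega_n}{2}\Bigr)^{q}\quad\text{for }\omega\in\Sph.
$$

\begin{prop}\label{prop:support}
If $x_n>0$ and $\omega\in\Sph\setminus\{-e_n\}$, then
$u(x)^{1/\beta}\,x\cdot\omega\leq h(\omega)$.
\end{prop}

This rests on the following local statement.

\begin{Lemma}\label{lem:nomax}
Let $w$ be positive and $p$-harmonic near $x\in\R^n$, and let
$\omega\in\Sph\setminus\{-e_n\}$. Then the function
$$
(y,\eta)\mapsto w(y)^{1/\beta}\,\frac{y\cdot\eta}{h(\eta)},\qquad \eta\in\Sph,
$$
does not have a positive local maximum at $(x,\omega)$.
\end{Lemma}

We deduce the proposition first and prove the lemma afterwards.

\begin{proof}[Proof of Proposition \ref{prop:support}]
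Let $0<\e<1$. By Lemma \ref{lem:zero}, (3) and (4), the set $K=\{u\geq\e\}$ is
a compact subset of $\{x_n>0\}$. Consider
$$
F(y,\eta)=(u(y)-\e)^{1/\beta}\,\frac{y\cdot\eta}{h(\eta)},
\qquad y\in K,\quad\eta\in\Sph\setminus\{-e_n\}.
$$
If $\eta$ is close enough to $-e_n$, then $y\cdot\eta<0$ for all $y\in K$, and
so $F\leq0$. Also, $F(e_n,e_n)>0$. Hence $F$ attains a positive maximum at some
point $(\bar y,\bar\eta)$, and $u(\bar y)>\e$. Lemma \ref{lem:nomax} with
$w=u-\e$ forces $\bar y=e_n$. Therefore
$$
\max F\leq\frac{\bar\eta_n}{h(\bar\eta)}\leq1,
$$
because $\bar\eta_n\leq\bigl(\frac{1+\bar\eta_n}{2}\bigr)^2\leq h(\bar\eta)$.
Every $x$ with $x_n>0$ lies in $K$ once $\e$ is small, so the claim follows on
letting $\e\to0$ in $F(x,\omega)\leq1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:nomax}]
Suppose that there is such a maximum, with value $M>0$, and let
$v=Mw^{-1/\beta}$. Then
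$$
G(y,\eta)=v(y)h(\eta)-y\cdot\eta
$$
has a local minimum at $(x,\omega)$, with value $0$. Thus
$$
d:=x\cdot\omega=v(x)h(\omega)>0,\qquad \nabla v(x)=\omega/h(\omega)\neq0.
$$
In particular, $w$ and $v$ are smooth near $x$. Let
$A=h(\omega)^2v(x)D^2v(x)$. Differentiating $w=(M/v)^{\beta}$ twice shows that
$D^2w(x)$ is a nonzero multiple of $A-(\beta+1)\,\omega\otimes\omega$. So if
$b_1,\dots,b_{n-1}$ is an orthonormal basis of $\omega^\perp$, equation
\eqref{eq:nondiv} at $x$ reads
\begin{equation}\label{eq:trace}
\sum_{i=1}^{n-1}Ab_i\cdot b_i+(p-1)\,A\omega\cdot\omega=(p-1)(\beta+1).
\end{equation}

We now bound the terms on the left from below. Given $a\in\R^n$ and a unit
vector $b\perp\omega$, let
$$
y(t)=x+td\,a,\qquad\eta(t)=\omega\cos t+b\sin t,\qquad g(t)=h(\eta(t)).
$$
The second derivative of $G(y(t),\eta(t))$ at $t=0$ is nonnegative. After
division by $d$, this says that
\begin{equation}\label{eq:second}
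Aa\cdot a+2\,\frac{g'(0)}{g(0)}\,a\cdot\omega-2\,a\cdot b
+1+\frac{g''(0)}{g(0)}\geq0.
\end{equation}
Write
$$
s=\frac{b\cdot e_n}{1+\omega_n},\qquad
\tau=\sqrt{\frac{1-\omega_n}{1+\omega_n}}.
$$
The projection of $e_n$ onto $\omega^\perp$ has length $\sqrt{1-\omega_n^2}$.
Hence $|s|\leq\tau$, and $s=\tau$ for a suitable $b$. Using
$\omega_n/(1+\omega_n)=(1-\tau^2)/2$ and $q>1$, we find $g'(0)/g(0)=qs$ and
$$
1+\frac{g''(0)}{g(0)}=1+q(q-1)s^2-\frac q2(1-\tau^2)
\leq1-\frac q2+q\Bigl(q-\frac12\Bigr)\tau^2=:\rho.
$$
Note that $\rho>0$, since $1<q<2$. Now \eqref{eq:second} implies
\begin{equation}\label{eq:quad}
Aa\cdot a+2qs\,a\cdot\omega-2\,a\cdot b+\rho\geq0.
\end{equation}
The choice $a=\rho b$ gives
$$
\rho\,Ab\cdot b\geq1\qquad\text{for every unit vector }b\perp\omega.
$$
Next choose $b$ with $s=\tau$, and $a=\lambda\omega$. Then
$\lambda^2A\omega\cdot\omega+2q\tau\lambda+\rho\geq0$ for all $\lambda\in\R$,
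whence
$$
\rho\,A\omega\cdot\omega\geq q^2\tau^2.
$$
Inserting these two bounds in \eqref{eq:trace}, we obtain
$$
\frac{n-1}{p-1}+q^2\tau^2\leq(\beta+1)\rho
=\frac{(\beta+1)(3\beta-1)}{4\beta}+q^2\tau^2,
$$
where the equality holds because $1-\frac q2=\frac{3\beta-1}{4\beta}$ and
$(\beta+1)(q-\frac12)=q$. The terms containing $\tau$ cancel, and what remains
is $P(\beta)\geq0$, with $P$ as in \eqref{eq:P}. This contradicts
$1/3<\beta<\beta_{p,n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $x_n>0$, take $\omega=x/|x|$ in Proposition \ref{prop:support}. Since
$h\leq1$, we get $0<u(x)\leq|x|^{-\beta}$. Let $\beta\uparrow\beta_{p,n}$, and
use (3) for $x_n\leq0$. The last assertion follows from
$\beta_p\leq\beta_{p,n}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:grad}]
If $|x|\geq2$, then in $B_{|x|/2}(x)$ the function $u$ is $p$-harmonic and, by
Theorem \ref{thm:main}, bounded in absolute value by $(|x|/2)^{-\beta_{p,n}}$.
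Apply the gradient estimate of Section \ref{sec:prel} in this ball.
\end{proof}

\end{document}
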